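\documentclass[leqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Exact Large Deviations for Greatest Common Divisors]
{Exact Large Deviations for the Empirical Density of Greatest Common Divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Mehrdad and Zhu proved a large deviation principle for the proportion of pairs with a given greatest common divisor in a random sample of integers. It determines the tail probabilities up to a factor $e^{o(n)}$. We determine them up to a factor $1+o(1)$, for every value of the divisor and every level in $(0,1)$ other than the mean. The formula contains an arithmetic correction that cannot be dropped. The main step is to show that the underlying variational problem has no phase transition, so that the rate function is real analytic on all of $(0,1)$.
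\end{abstract}

\maketitle

\section{Introduction}

Let $X_1,\ldots,X_n$ be independent and uniformly distributed on $\{1,\ldots,N\}$, and put
\begin{equation}
T_\ell:=\frac{1}{n^2}\sum_{1\le i,j\le n}1_{\gcd(X_i,X_j)=\ell},\qquad x_\ell:=\frac{6}{\pi^2\ell^2},\qquad \ell\in\mathbb N.
\end{equation}
It is classical that $T_\ell\to x_\ell$ in probability as $n,N\to\infty$. The reason is that, for large $N$, a prime $p$ divides $X_1$ with probability close to $1/p$, almost independently for different primes, and $\prod_p(1-p^{-2})=6/\pi^2$.

Fern\'andez and Fern\'andez \cite{FF} proved the central limit theorem for the number of coprime pairs. For $N=n$, Mehrdad and Zhu \cite[Theorems 2 and 3]{MZ} proved that $T_\ell$ satisfies a large deviation principle. Their rate function $I_\ell$ is the infimum of a relative entropy under a quadratic constraint. We know of no sharper result on the large deviations of $T_\ell$. It leaves open the size of the tail probabilities beyond their exponential order, and also whether the infimum has a unique minimizer.

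We settle both questions. For $N=n$ and every $x\in(x_\ell,1)$ we prove
\begin{equation}\label{intro}
\mathbb P(T_\ell\ge x)\sim\frac{C_\ell(x)}{\sqrt n}\exp\Big(-nI_\ell(x)+\sum_{j\le n}\big(\rho_{\ell,x}(j)-1\big)\Big),
\end{equation}
and the same formula for $\mathbb P(T_\ell\le x)$ when $x\in(0,x_\ell)$. Here $\rho_{\ell,x}$ is the density of the minimizer, viewed as an arithmetic function. The sum in \eqref{intro} is $O(n^\epsilon)$, but it is unbounded. For coprime pairs we also give one formula that covers normal, moderate and large deviations, with no relation assumed between $n$ and $N$.

The quantity $T_\ell$ is a von Mises statistic, and there is a general theory of such statistics when the sampling law is fixed. Large deviation principles are given in \cite{EL,LW} and moderate deviation principles in \cite{DE}. Nikitin and Ponikarov \cite{NP} showed that the rate function of a bounded nondegenerate kernel is analytic near the mean; see also \cite[Theorem 1.2]{Nikitin}. Exact Laplace asymptotics were obtained by Bolthausen \cite{Bolthausen} and by Kusuoka and Liang \cite{KL} under the hypothesis that the variational problem has a unique and nondegenerate optimizer; see also \cite{Guionnet}. Far from the mean this hypothesis can fail, and our main task is to prove it for the coprimality kernel at every parameter value. We then adapt the change of measure of Bahadur and Ranga Rao \cite{BR}. The encoding of an integer by its prime divisors and the truncation to small primes come from \cite{MZ}.

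Section \ref{Main} states the results. The variational problem is treated in Section \ref{RateProofs}, and the tail probabilities in Section \ref{TailProofs}.

\section{Main Results}\label{Main}

\subsection{The Rate Function}

Let $\Omega$ be the space of all sets of primes, with the product topology. We identify a positive integer with its set of prime divisors whenever we use it as a point of $\Omega$. Let $\nu$ be the law of a random set that contains each prime $p$ independently with probability $1/p$. Let $\nu_N$ be the law of $X_1$ on $\Omega$. For $a,b\in\Omega$ and a finite signed measure $\sigma$, put
\[
K(a,b):=1_{a\cap b=\emptyset},\qquad K\sigma(a):=\int K(a,b)\,\sigma(db),\qquad F(\sigma):=\int K\sigma\,d\sigma .
\]
With $H$ denoting relative entropy, the rate function of \cite{MZ} for $\ell=1$ is
\begin{equation}\label{I1}
I_1(x)=\inf\{H(\mu|\nu):F(\mu)=x\},
\end{equation}
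where $\mu$ runs over probability measures on $\Omega$. For $t\in\mathbb R$, define
\begin{equation}\label{Lambda}
\Phi_t(\mu):=\frac t2F(\mu)-H(\mu|\nu),\qquad \Lambda(t):=\sup_\mu\Phi_t(\mu).
\end{equation}
Let $L^2_0(\mu)$ be the space of mean zero functions in $L^2(\mu)$. On it we have the self-adjoint Hilbert--Schmidt operator $A_\mu h:=K(h\mu)-\int K(h\mu)\,d\mu$.

\begin{theorem}\label{RateThm}
(i) For every $t\in\mathbb R$, $\Phi_t$ has a unique maximizer $\mu_t$. Its density with respect to $\nu$ is $\rho_t=e^{tK\mu_t}/Z_t$, where $Z_t$ is a constant. The operator $1-tA_{\mu_t}$ is positive and invertible.

(ii) The function $\Lambda$ is real analytic on $\mathbb R$. With $g_t:=K\mu_t-F(\mu_t)$,
\[
2\Lambda'(t)=F(\mu_t),\qquad \Lambda''(t)=\langle g_t,(1-tA_{\mu_t})^{-1}g_t\rangle_{L^2(\mu_t)}>0.
\]
The map $t\mapsto F(\mu_t)$ is a bijection from $\mathbb R$ onto $(0,1)$; call its inverse $t(x)$. For $0<x<1$, the infimum \eqref{I1} is attained only at $\mu_{t(x)}$, and $I_1(x)=xt(x)/2-\Lambda(t(x))$. In particular, $I_1$ is real analytic and strictly convex on $(0,1)$.

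(iii) Let $\ell\ge2$ and $0<x<1$. The function
\begin{equation}\label{J}
J(v):=v\log(\ell v)+(1-v)\log\frac{1-v}{1-1/\ell}+vI_1\Big(\frac{x}{v^2}\Big),\qquad \sqrt x<v<1,
\end{equation}
has $J''>0$ and attains its minimum at a unique point $w$. The value $I_\ell(x):=J(w)$ is real analytic in $x$, and $x/w^2-x_1$ has the same sign as $x-x_\ell$.
\end{theorem}

\subsection{Exact Large Deviations}

Let $\lambda_1,\lambda_2,\ldots$ be the eigenvalues of $A_{\mu_t}$, and set
\begin{equation}
\psi(t):=e^{-tF(\mu_t)/2}\prod_{i}\big[(1-t\lambda_i)e^{t\lambda_i}\big]^{-1/2}.
\end{equation}
Given $\ell$ and $x\ne x_\ell$, let $w$ be as in Theorem \ref{RateThm}(iii), with $w:=1$ if $\ell=1$. Put $y:=x/w^2$ and $t:=t(y)$, so that $t\neq0$. Define
\begin{gather}
C_\ell(x):=\frac{\psi(t)}{|t|\sqrt{2\pi w\,[\Lambda''(t)+(1-w)(ty\Lambda''(t)+y^2)]}},\label{Cell}\\
\rho_{\ell,x}(j):=\begin{cases}\ell w\,\rho_t(j/\ell)&\text{if }\ell\mid j,\\ (1-w)/(1-1/\ell)&\text{otherwise.}\end{cases}
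\end{gather}
The following is our main result. The setting of \cite{MZ} is the case $N=n$.

\begin{theorem}\label{MainThm}
Fix $\ell\in\mathbb N$ and $c>0$, and let $n\to\infty$ with $N\ge cn$. For every $x\in(x_\ell,1)$,
\begin{equation}\label{main}
\mathbb P(T_\ell\ge x)=(1+o(1))\frac{C_\ell(x)}{\sqrt n}\exp\Big(-nI_\ell(x)+\frac nN\sum_{j\le N}\big(\rho_{\ell,x}(j)-1\big)\Big).
\end{equation}
For every $x\in(0,x_\ell)$, the same formula holds for $\mathbb P(T_\ell\le x)$. In both cases the sum over $j$ is $O(N^\epsilon)$ for every $\epsilon>0$, and it is an unbounded function of $N$.
\end{theorem}

\begin{remark}
The derivative $I_\ell'(x)=t/(2w)$ has the sign of $x-x_\ell$. Hence \eqref{main} identifies our $I_\ell$ with the rate function of \cite{MZ} on $(0,1)$. If $N\ge n^{1+\epsilon}$, the arithmetic term in \eqref{main} tends to zero. If $N=n$, no formula of the shape $Cn^{-1/2}e^{-nI}$ can hold.
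\end{remark}

To remove the condition on $N$, we use the rate function of the finite model. Define $\Lambda_N$ by \eqref{Lambda} with $\nu_N$ in place of $\nu$. Let $I_{1,N}(x):=\sup_t\{tx/2-\Lambda_N(t)\}$, and let $t_N=t_N(x)$ attain this supremum. We will see that $t_N$ exists for large $N$, that $t_N\to t(x)$, and that $I_{1,N}$ is then given by \eqref{I1} with $\nu_N$ in place of $\nu$. Write $\mathcal M(z):=(2\pi)^{-1/2}e^{z^2/2}\int_z^\infty e^{-u^2/2}du$.

\begin{theorem}\label{UniformThm}
Let $n,N\to\infty$ in any manner. Uniformly for $x$ in a compact subset of $(0,1)$ with $x\ge F(\nu_N)$,
\begin{equation}
\mathbb P(T_1\ge x)=(1+o(1))\,\psi(t_N)\,\mathcal M\big(|t_N|\sqrt{n\Lambda''(t_N)}\big)\,e^{-nI_{1,N}(x)}.
\end{equation}
For $x\le F(\nu_N)$, the same holds for $\mathbb P(T_1\le x)$.
\end{theorem}

\begin{remark}
We do not treat levels tending to $0$ or $1$, nor the greatest common divisors of three or more integers that are considered in \cite{MZ}.
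\end{remark}

\section{Proofs for the Rate Function}\label{RateProofs}

Let $K_k(a,b)$ be the indicator that $a$ and $b$ share no prime $p\le k$, and let $F_k$ be the corresponding quadratic form. The kernel $K_k$ is continuous. If $\mu(p\in\cdot)\le C/p$ for all $p$, then
\begin{equation}\label{trunc}
\iint|K_k-K|\,d\mu\,d\mu\le C^2/k.
\end{equation}
For any $\mu$, the entropy inequality and \eqref{trunc} for $\nu$ give $0\le F_k(\mu)-F(\mu)\le(2H(\mu|\nu)+\log2)/\log k$. So $F$ is continuous on the compact sets $\{H(\cdot|\nu)\le C\}$, and $\Phi_t$ has a maximizer.

\begin{definition}
A probability measure $\mu$ is \emph{stationary} at $t$ if $\mu=\rho\nu$ with $\rho$ proportional to $e^{tK\mu}$. It is \emph{stable} if, in addition, $tF(h\mu)<\int h^2d\mu$ for all nonzero $h\in L^2_0(\mu)$.
\end{definition}

Every maximizer $\mu$ is stationary. Indeed, if $\pi$ is proportional to $e^{tK\mu}\nu$, convexity of entropy gives $\Phi_t(\mu+\epsilon(\pi-\mu))\ge\Phi_t(\mu)+\epsilon H(\mu|\pi)-O(\epsilon^2)$. For stationary $\mu$ we have $e^{-|t|}\le\rho\le e^{|t|}$ and
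\begin{equation}\label{identity}
\Phi_t(\mu)-\Phi_t(\pi)=H(\pi|\mu)-\frac t2F(\pi-\mu)\quad\text{for all }\pi.
\end{equation}
These facts also hold with $\nu_N$ in place of $\nu$. Since $A_\mu$ is compact, stability means that $1-tA_\mu$ is positive and invertible.

The plan is to prove stability for a family of stationary measures that contains all maximizers, and then to count that family by continuation from $t=0$. The two signs of $t$ need different arguments.

\subsection{Positive Parameters}

For squarefree $d$, write $m_d:=\mu\{a:d\subset a\}$.

\begin{lemma}\label{Positive}
If $t>0$, every stationary measure is stable.
\end{lemma}

\begin{proof}
The density $\rho$ is decreasing with respect to inclusion. By Harris's inequality \cite{Harris}, if we condition $\mu$ on the presence or absence of finitely many primes, the remaining primes are stochastically dominated by $\nu$. In particular $m_{dd'}\le m_{d'}/d$ for coprime $d,d'$.

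We first bound $m_{pq}$. Let $u/t$, $v/t$ and $z/t$ be the $\mu$-probabilities that $a\cap\{p,q\}$ equals $\{p\}$, $\{q\}$ and $\{p,q\}$ respectively. If $p,q\in a$, then
\[
\log\frac{\rho(a\setminus\{q\})}{\rho(a)}=t\,\mu\{b:\ b\cap a=\{q\}\}.
\]
Average this over $a\sim\mu(\cdot\,|\,p,q\in a)$. By the domination just noted, the average is at least $v\prod_{r\ne p,q}(1-r^{-2})\ge x_1v$, the product being over primes. Jensen's inequality gives
\[
\frac uz=(q-1)\,\mathbb E\Big[\frac{\rho(a\setminus\{q\})}{\rho(a)}\,\Big|\,p,q\in a\Big]\ge(q-1)e^{x_1v}.
\]
Likewise $v/z\ge(p-1)e^{x_1u}$. Multiplying, we get $(p-1)(q-1)z^2\le ue^{-x_1u}\,ve^{-x_1v}\le(ex_1)^{-2}$. With $y_p:=(p-1)^{-1/2}$, this gives
\begin{equation}\label{mpq}
tm_{pq}\le0.606\,y_py_q.
\end{equation}

Now let $h\in L^2_0(\mu)$ and put $\omega=|a\cap b|$, so that $K=1-\omega+(\omega-1)_+$. The constant does not contribute to $F(h\mu)$. The kernel $\omega$ is positive semidefinite, and $0\le(\omega-1)_+\le\binom\omega2$. Therefore
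\[
F(h\mu)\le\sum_{d}\Big(\int_{d\subset a}|h|\,d\mu\Big)^2\le\lambda\int h^2d\mu .
\]
Here $d$ runs over products of two distinct primes, and $\lambda$ is the norm of the Gram matrix $(m_{[d,d']})$ of the indicators $1_{d\subset a}$. We write $[d,d']$ and $(d,d')$ for the least common multiple and the greatest common divisor. The Schur test with weights $1/d$ gives
\[
\lambda\le\sup_d\sum_{d'}\frac d{d'}m_{[d,d']}\le\sup_d\sum_{d'}\frac{(d,d')}{d'}m_{d'}.
\]
Fix $d=pq$. Put $b_r=y_r$ for $r\in\{p,q\}$ and $b_r=y_r/r$ for the other primes $r$. By \eqref{mpq}, $t$ times the last sum is at most $0.606\sum_{r<r'}b_rb_{r'}$. Since $\sum_ry_r/r=1.05\ldots<1.1$,
\[
\sum_{r<r'}b_rb_{r'}\le\frac12\Big(1.1+\frac{\sqrt{p-1}}p+\frac{\sqrt{q-1}}q\Big)^2-\frac{y_p^2+y_q^2}2\le S(p)+S(q),
\]
where $S(p):=(0.55+\sqrt{p-1}/p)^2-y_p^2/2$. For $p=2,3,5,7$, the values of $S$ are below $0.61$, $0.80$, $0.78$, $0.73$. For $p\ge11$ the first term of $S(p)$ is already below $0.71$. Hence $t\lambda\le0.606\cdot1.6<1$.
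\end{proof}

\subsection{Negative Parameters}

Let $\mu$ be stationary at $t=-s<0$. The prime $2$ now plays a special role. Put
\[
m:=\mu(2\in a),\qquad\delta:=1-m,\qquad\tau:=s\delta,\qquad\kappa:=sm.
\]
Let $\alpha$ and $\beta$ be the laws of $a\setminus\{2\}$ given $2\in a$ and given $2\notin a$. Let $\nu'$ be its law under $\nu$. We have $K\mu(a\cup\{2\})=\delta K\beta(a)$, and $K\mu(a)=mK\alpha(a)+\delta K\beta(a)$ if $2\notin a$. So stationarity reads
\begin{equation}\label{stat}
\alpha=\frac{W\nu'}{\int W\,d\nu'},\qquad\tau\beta=\kappa e^{-\kappa u}\alpha,\qquad\text{where } W:=e^{\tau(1-K\beta)},\quad u:=K\alpha.
\end{equation}
In particular $\tau\le\kappa$, that is, $\delta\le1/2$. Let $\phi(a):=K\nu'(a)=\prod_{p\in a}(1-1/p)$, which is positive $\nu'$-almost surely. We need three values of the Euler product
\begin{equation}\label{Euler}
\int\phi^{-j}d\nu'=\prod_{p\ge3}\Big(1+\frac{(1-1/p)^{-j}-1}p\Big).
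\end{equation}
For $j=1,2,4$ they are $1.2957\ldots$, $1.7724\ldots$ and $3.92\ldots$.

\begin{lemma}\label{Global}
If $\mu$ maximizes $\Phi_{-s}$, then $\tau<2$.
\end{lemma}

\begin{proof}
The measure $\nu(\cdot\,|\,2\in a)$ has $F=0$ and entropy $\log2$. Hence $H(\mu|\nu)+\frac s2F(\mu)\le\log2$. Put $z:=1/\delta\ge2$ and $L(r):=(1+r)\log(1+r)-r\log r$. By the chain rule for entropy, this inequality divided by $\delta$ becomes
\begin{multline}\label{energy}
L(z-1)\ge(z-1)\Big(H(\alpha|\nu')+\tau\int K\beta\,d\alpha\Big)\\
+\frac12\Big(H(\beta|\nu')+\tau\int K\beta\,d\beta\Big)+\frac12H(\beta|\nu').
\end{multline}
Suppose that $\tau\ge2$, and let $\gamma:=(1-e^{-2})\int\phi\,d\beta$. Note that $\int K\beta\,d\nu'=\int\phi\,d\beta$. By the variational formula for entropy and the convexity of the exponential, each of the two large brackets is at least
\[
-\log\int e^{-2K\beta}d\nu'\ge-\log(1-\gamma).
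\]
The same formula, Jensen's inequality and \eqref{Euler} with $j=4$ give $H(\beta|\nu')\ge-4\log\int\phi\,d\beta-\log4$. Since $\min_{0<\gamma<1}\{-r\log(1-\gamma)-\log\gamma\}=L(r)$, inequality \eqref{energy} implies
\[
2L\Big(\frac z2-\frac14\Big)-L(z-1)\le\log2-2\log(1-e^{-2})<0.99.
\]
The left side increases for $z\ge2$, because $L'$ is decreasing. At $z=2$ it equals $1.003\ldots$. This is a contradiction.
\end{proof}

\begin{lemma}\label{Gap}
If $\mu$ is stationary and $\tau\le2$, then $\tau<0.65$ and $R:=\int u^{-1}d\alpha<1.76$.
\end{lemma}

\begin{proof}
By \eqref{stat}, $\tau=\int\kappa e^{-\kappa u}d\alpha\le R/e$. We now bound $R$ in terms of $\tau$.

For any $a,b$ we have $K\beta(b\setminus a)-K\beta(b)\le1-K\beta(a)$, so $W(b)\le W(a)W(b\setminus a)$. Under $\nu'$, the sets $b\cap a$ and $b\setminus a$ are independent. With $f:=1/\phi-1$, it follows that
\[
\frac1{u(a)}-1=\frac{\alpha\{b:b\cap a\ne\emptyset\}}{\alpha\{b:b\cap a=\emptyset\}}\le W(a)f(a).
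\]
Put $\Theta:=e^\tau$ and $r:=1/\int W\,d\nu'$. Then $R-1\le r\int W^2f\,d\nu'$. As $1\le W\le\Theta$, we have $W^2\le(\Theta+1)W-\Theta$, and hence $\operatorname{Var}_{\nu'}(rW)\le(\Theta r-1)(1-r)$. By \eqref{Euler}, $f$ has mean below $\bar f:=0.296$ and variance below $V:=0.094$ under $\nu'$. Using the bound on $W^2$ and then the Cauchy--Schwarz inequality, we get
\[
R-1\le(\Theta+1-\Theta r)\bar f+(\Theta+1)\sqrt{V(\Theta r-1)(1-r)}.
\]
Write $\Theta r=\frac{\Theta+1}2-\frac{\Theta-1}2\cos\vartheta$ and maximize over $\vartheta$. This yields
\[
e\tau\le R\le B(\tau):=1+\frac{e^\tau+1}2\bar f+\frac{e^\tau-1}2\sqrt{\bar f^2+4V\cosh^2(\tau/2)}.
\]
The function $B$ is increasing and convex on $[0,\infty)$, since sums and products of nonnegative increasing convex functions are so. Moreover
\[
B(0.65)<1.757<0.65e,\qquad B(2)<5.41<2e.
\]
Thus $\tau\notin[0.65,2]$, and $R\le B(0.65)$.
\end{proof}

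\begin{lemma}\label{Negative}
If $\mu$ is stationary and $\tau\le2$, then $\mu$ is stable and $sF(\mu)<1$.
\end{lemma}

\begin{proof}
Let $h\in L^2_0(\mu)$. Let $\sigma$ be the restriction of $h\mu$ to $\{2\notin a\}$, let $c$ be its total mass, and put $Q:=\int_{2\notin a}h^2d\mu$. Write $h(a\cup\{2\})=-c/m+h_1(a)$, so that $\int h_1d\alpha=0$. Then
\begin{align*}
\int h^2d\mu&=Q+\frac{c^2}m+m\int h_1^2d\alpha,\\
-sF(h\mu)&=-sF(\sigma)+2sc\int u\,d\sigma-2sm\int h_1K\sigma\,d\alpha.
\end{align*}
We bound the last three terms. Since $0\le K\le1$, we have $-F(\sigma)\le2\|\sigma_+\|\|\sigma_-\|=(\|\sigma\|^2-c^2)/2$, where $\|\cdot\|$ is total variation. Also $\operatorname{Var}_\alpha(K\sigma)\le\delta Q\int u(1-u)\,d\beta$. The Cauchy--Schwarz inequality therefore gives
\begin{align*}
-sF(\sigma)&\le\frac\tau2Q-\frac s2c^2,\\
2sc\int u\,d\sigma&\le\Big(\frac s2+\frac1m\Big)c^2+\frac{2\kappa\tau}{\kappa+2}\,Q\int u^2d\beta,\\
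-2sm\int h_1K\sigma\,d\alpha&\le m\int h_1^2d\alpha+\kappa\tau Q\int u(1-u)\,d\beta .
\end{align*}
Add these and use \eqref{stat}. With $v:=\kappa u\le\kappa$, we obtain $-sF(h\mu)-\int h^2d\mu\le(\Xi-1)Q$, where
\[
\Xi:=\int\Big[\Big(v^2+\frac v2\Big)\Big(\frac1u-1\Big)+\frac v2+\frac{2v^2}{v+2}\Big]e^{-v}\,d\alpha.
\]
On $v\ge0$, the functions $(v^2+v/2)e^{-v}$, $ve^{-v}/2$ and $2v^2e^{-v}/(v+2)$ have their maxima at $(3+\sqrt{17})/4$, $1$ and $(\sqrt{17}-1)/2$. The maximal values are below $0.685$, $0.184$ and $0.288$. By Lemma \ref{Gap},
\[
\Xi\le0.685\cdot0.76+0.184+0.288<1.
\]
This proves stability when $Q>0$. When $Q=0$ we have $F(h\mu)=0$. Finally,
\[
sF(\mu)=2m\int ve^{-v}d\alpha+\tau\delta F(\beta)\le\frac{2m}e+0.65\,\delta<1.\qedhere
\]
\end{proof}

\subsection{Continuation in the Parameter}

\begin{proof}[Proof of Theorem \ref{RateThm}]
Let $\mathcal S\subset\mathbb R\times L^2(\nu)$ consist of the pairs $(t,\rho)$ such that $\rho\nu$ is stationary at $t$, and either $t\ge0$ or $\tau\le2$. By Lemmas \ref{Positive} and \ref{Negative}, every point of $\mathcal S$ is stable. By Lemma \ref{Global}, $\mathcal S$ contains all maximizers.

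Stationary densities are the fixed points of the analytic map $\rho\mapsto e^{tK(\rho\nu)}/\int e^{tK(\rho\nu)}d\nu$ on $L^2(\nu)$. Its derivative at a fixed point is compact. An eigenvector $h\rho$ with eigenvalue $1$ would satisfy $h\in L^2_0(\mu)$ and $h=tA_\mu h$, which stability excludes. By the implicit function theorem, the stationary pairs near any point of $\mathcal S$ form an analytic graph over $t$. By Lemma \ref{Gap}, this graph stays in $\mathcal S$ locally.

The projection $\mathcal S\to\mathbb R$ is also proper. Indeed, $\mathcal S$ is closed, $\rho\le e^{|t|}$, and $\rho\mapsto K(\rho\nu)$ is compact. The number of points of $\mathcal S$ above $t$ is therefore finite and locally constant. It equals $1$ at $t=0$, and hence for all $t$. This proves (i) and shows that $\rho_t$ is analytic in $t$.

Since $\mu_t$ is a maximizer, $\Lambda'(t)=F(\mu_t)/2$. Differentiating the fixed point equation gives $\dot\mu_t=h_t\mu_t$, with
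\begin{equation}\label{ht}
h_t=g_t+tA_{\mu_t}h_t.
\end{equation}
The formula for $\Lambda''$ follows. For almost every $a$ and every $p\notin a$,
\begin{equation}\label{nonlattice}
0<g_t(a)-g_t(a\cup\{p\})=\mu_t\{b:p\in b,\ b\cap a=\emptyset\}\le e^{|t|}/p .
\end{equation}
So $g_t\neq0$, and $\Lambda''>0$.

By Lemma \ref{Negative}, $F(\mu_t)\to0$ as $t\to-\infty$. For $t>0$, compare $\mu_t$ with $\nu$ conditioned to contain no prime $p\le k$. This gives $F(\mu_t)\ge1-1/k-O_k(1/t)$, so $F(\mu_t)\to1$ as $t\to\infty$. If $F(\mu)=x$, then $H(\mu|\nu)\ge xt(x)/2-\Lambda(t(x))$, with equality only for $\mu=\mu_{t(x)}$. This proves (ii).

For (iii), write $y=x/v^2$ and $t=t(y)$. Since $I_1'(y)=t/2$ and $I_1''(y)=1/(4\Lambda''(t))$,
\begin{equation}\label{Jsecond}
vJ''(v)=\frac1{1-v}+ty+\frac{y^2}{\Lambda''(t)}.
\end{equation}
This is positive, because $ty>-1$ by Lemma \ref{Negative}. The only probability measure with $F=1$ is the point mass at $\emptyset$, which has infinite entropy. By compactness, $I_1(y)\to\infty$ as $y\to1$. Hence $J(v)\to\infty$ as $v\downarrow\sqrt x$, while $J'(v)\to\infty$ as $v\uparrow1$. So the minimizer $w$ exists and is unique, and it is analytic in $x$.

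Finally let $v_0:=\sqrt{x/x_1}$. If $v_0\ge1$, then $x>x_\ell$ and $w<v_0$. If $v_0<1$, then $J'(v_0)$ has the sign of $v_0-1/\ell$, which is the sign of $x-x_\ell$. By convexity, $v_0-w$ has this sign too, and so does $x/w^2-x_1$.
\end{proof}

\section{Proofs of Exact Large Deviations}\label{TailProofs}

\subsection{Exponential Moments}

Call a sequence of probability measures $\pi_n$ \emph{admissible for $t$} if $\pi_n\to\mu_t$ weakly and $\pi_n(p\in\cdot)\le C/p$ for all $p$ and $n$. Let $H_k$ denote the relative entropy of the marginals on the primes $p\le k$.

\begin{lemma}\label{Coercive}
Let $\pi_n$ be admissible for $t$. There are $\theta<1$ and $\eta>0$ such that, for all large $k$, all $n\ge n_0(k)$, all $|\lambda-t|\le\eta$ and all probability measures $\pi$,
\[
\frac\lambda2F_k(\pi-\pi_n)\le\theta H_k(\pi|\pi_n),\qquad\frac\lambda2F(\pi-\pi_n)\le\theta H(\pi|\pi_n).
\]
\end{lemma}

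\begin{proof}
Let $\pi=(1+h)\mu$ and $H=H(\pi|\mu)=\int[(1+h)\log(1+h)-h]\,d\mu$. Split $h=h_1+h_2$, where $h_2=h1_{|h|>M}$. Then $\int h_1^2d\mu\le C_MH$, and $\int|h|\,d\mu\le\sqrt{2H}$ by Pinsker's inequality. For large $M$ we also have $\int|h_2|\,d\mu\le\min(1,\epsilon_MH)\le\sqrt{\epsilon_MH}$, where $\epsilon_M\to0$. If $\mu(p\in\cdot)\le C/p$, then \eqref{trunc} gives
\begin{equation}\label{small}
|(F-F_k)(\pi-\mu)|\le\big(CC_Mk^{-1/2}+2\sqrt{2\epsilon_M}\big)H=o(1)H\quad(k\to\infty),
\end{equation}
on letting $M$ grow slowly with $k$. This is uniform in $\pi$ and $\mu$.

We claim that $\frac t2F(\pi-\mu_t)\le\theta_0H(\pi|\mu_t)$ for some $\theta_0<1$. Use the same splitting with $\mu=\mu_t$ and $M$ small. Then $\frac12\int h_1^2d\mu\le(1+M)H$ and $\int|h_2|\,d\mu=O_M(H)$. We may center the kernel $K$ in both variables, since $h$ has mean zero. Stability then gives
\[
\frac t2F(\pi-\mu_t)\le\theta_1(1+M)H+O_M(H^{3/2}),
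\]
with $\theta_1<1$ independent of $M$. So the claim holds when $H$ is below some $H_0>0$.

By \eqref{identity}, the ratio of $\frac t2F(\pi-\mu_t)$ to $H$ is at most $1$. Suppose it tends to $1$ along a sequence with $H\ge H_0$. Then $H$ is bounded along the sequence. By \eqref{small} and lower semicontinuity, a weak limit point $\pi$ satisfies $\frac t2F(\pi-\mu_t)\ge\max(H_0,H(\pi|\mu_t))$. By \eqref{identity}, $\pi$ is a second maximizer, contrary to Theorem \ref{RateThm}. This proves the claim.

Any law on the primes $p\le k$ extends to $\Omega$ with the same entropy relative to $\mu_t$. So the claim and \eqref{small} give $\frac t2F_k(\pi-\mu_t)\le(\theta_0+o(1))H_k(\pi|\mu_t)$ as $k\to\infty$. Fix $k$ and $r<1$. For large $n$, the marginals on the primes $p\le k$ satisfy $\mu_t\ge r\pi_n$. Then $\pi':=\mu_t+r(\pi-\pi_n)$ is a probability vector, and $H_k(\pi'|\mu_t)\le rH_k(\pi|\pi_n)$ by joint convexity. Applying the previous bound to $\pi'$, we get
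\[
\frac t2F_k(\pi-\pi_n)\le r^{-1}(\theta_0+o(1))H_k(\pi|\pi_n).
\]
Take $r$ close to $1$. By Pinsker's inequality, replacing $t$ by $\lambda$ costs at most $\eta H_k$. This proves the first inequality. The second follows from \eqref{small} and $H_k\le H$, after increasing $\theta$ slightly.
\end{proof}

For independent $Y_1,Y_2,\ldots$ with a common law and a symmetric kernel $D$, write $U_m(D):=\sum_{i<j\le m}D(Y_i,Y_j)$. Call $D$ \emph{centered} if $\mathbb ED(a,Y_1)=0$ for all $a$. The next proof uses standard decoupling and symmetrization; see \cite{PG}.

\begin{lemma}\label{Remainder}
For every $M$ there is $\epsilon>0$ such that, if $D$ is centered, $|D|\le M$ and $\|D\|_2\le\epsilon$, then $\mathbb Ee^{U_m(D)/m}\le3$ for all $m$.
\end{lemma}

\begin{proof}
The sum $U_m(D)$ is the average of $2\sum_{i\in B,j\notin B}D(Y_i,Y_j)$ over all $B\subset\{1,\ldots,m\}$. By Jensen's inequality, it suffices to treat one $B$. Put $V_j:=D(\cdot,Y_j)\in L^2$. Integrate out the $Y_i$ with $i\in B$, using $\mathbb Ee^f\le\exp(e^{2M}\mathbb Ef^2)$ for mean zero $f$ with $|f|\le2M$. Then symmetrize with independent signs $\varepsilon_j$. We obtain the upper bound
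\[
\mathbb E\exp\Big(\frac cm\Big\|\sum_{j\notin B}\varepsilon_jV_j\Big\|^2\Big),\qquad c:=16e^{2M}.
\]
Let $S:=\sum_j\|V_j\|^2$. If $S\le m/(4c)$, comparison with Gaussian variables bounds the expectation over the signs by $(1-2cS/m)^{-1/2}\le\sqrt2$. Otherwise we use the trivial bound $e^{cM^2m}$. The terms of $S$ are independent, bounded by $M^2$, and have mean at most $\epsilon^2$. For small $\epsilon$, Chernoff's bound therefore gives $\mathbb P(S>m/(4c))\le e^{-cM^2m}$.
\end{proof}

\begin{lemma}\label{Moments}
Let $\pi_n$ be admissible for $t$ and let the $Y_i$ have law $\pi_n$. Put
\[
\widetilde K(a,b):=K(a,b)-K\pi_n(a)-K\pi_n(b)+F(\pi_n).
\]
Then $\mathbb Ee^{\lambda U_m(\widetilde K)/m}\le C$ for all large $n$, all $m\ge2$ and all $|\lambda-t|\le\eta$.
\end{lemma}

\begin{proof}
Center $K_k$ in the same way to get $\widetilde K_k$. Choose $r>1$ with $r\theta<1$, and apply H\"older's inequality with exponents $r$ and $r/(r-1)$ to the splitting $\widetilde K=\widetilde K_k+(\widetilde K-\widetilde K_k)$. For $k$ large and fixed, the second factor is bounded by Lemma \ref{Remainder} and \eqref{trunc}.

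Let $L_m$ be the empirical measure of $Y_1,\ldots,Y_m$. By Lemma \ref{Coercive},
\[
\frac{\lambda}mU_m(\widetilde K_k)=\frac{\lambda m}2F_k(L_m-\pi_n)+O(1)\le\theta mH_k(L_m|\pi_n)+O(1).
\]
The marginal of $L_m$ lives on a fixed finite set, say of size $d$, and the marginal of $\pi_n$ is bounded below there. Each possible value of this marginal has probability at most $e^{-mH_k}$. By Stirling's formula, values near $\pi_n$ have probability $O(m^{-(d-1)/2}e^{-mH_k})$. Summing, and using Pinsker's inequality, we find that $\mathbb Ee^{r\theta mH_k(L_m|\pi_n)}$ is bounded.
\end{proof}

\subsection{Coprime Pairs}

\begin{proof}[Proof of Theorem \ref{UniformThm}]
\emph{Step 1: the finite model.} Let $N\to\infty$ and $s_N\to s$, and let $\pi_N$ be a maximizer in the definition of $\Lambda_N(s_N)$. Stationarity gives $\pi_N(p\in\cdot)\le C/p$. If $\pi$ is a weak limit point, then \eqref{trunc} and the joint lower semicontinuity of entropy give $\limsup\Lambda_N(s_N)\le\Phi_s(\pi)$ along that subsequence. On the other hand, testing with measures proportional to $e^{sK_k\mu_s}\nu_N$ and letting $k\to\infty$ gives $\liminf\Lambda_N(s_N)\ge\Lambda(s)$. Hence $\Lambda_N(s_N)\to\Lambda(s)$, and $\pi_N$ is admissible for $s$. By Lemma \ref{Coercive} and \eqref{identity}, the maximizer $\pi_N$ is unique for large $N$. So $\Lambda_N$ is differentiable at $s_N$, with derivative $F(\pi_N)/2$.

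It suffices to prove the theorem along sequences $N=N(n)\to\infty$ and $x=x(n)\to\bar x\in(0,1)$. The convex functions $\Lambda_N$ converge to the strictly convex function $\Lambda$. Hence $t_N$ exists for large $N$, and $t_N\to t:=t(\bar x)$. Let $\pi_n$ be the maximizer at $t_N$. Then $F(\pi_n)=x$ and $H(\pi_n|\nu_N)=I_{1,N}(x)$, and $t_N$ has the sign of $x-F(\nu_N)$.

\emph{Step 2: change of measure.} Let the $Y_i$ have law $\pi_n$, and set
\[
g:=K\pi_n-x,\qquad G:=\sum_{i\le n}g(Y_i),\qquad W:=\frac1{2n}\sum_{i,j\le n}\widetilde K(Y_i,Y_j).
\]
We have $\log(d\pi_n/d\nu_N)=t_Ng+I_{1,N}(x)$ and $\frac n2(F(L_n)-x)=G+W$. Since $T_1$ is the value of $F$ at the empirical measure of the sample, the probability we seek equals
\begin{equation}\label{tilt}
e^{-nI_{1,N}(x)}\,\mathbb E\big[e^{-t_NG};\ \pm(G+W)\ge0\big].
\end{equation}
The sign is $+$ for the upper tail and $-$ for the lower tail. Note that
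\begin{equation}\label{diag}
W-\frac{U_n(\widetilde K)}n=\frac{\#\{i:Y_i=\emptyset\}}{2n}-\frac Gn-\frac x2,
\end{equation}
and that this difference is bounded. By \eqref{trunc}, the joint law of $g(Y_1)$ and any finitely many coordinates of $Y_1$ converges to the corresponding law for $g_t$ under $\mu_t$. By \eqref{nonlattice}, the law of $g_t$ is not carried by a translate of a lattice.

\emph{Step 3: local bounds.} Fix a small $\epsilon>0$ and let $m=\lfloor(1-\epsilon)n\rfloor$. For a kernel $D$, the mean $U_n(D)/\binom n2$ is the average of the corresponding means over all subsamples of size $m$. Also $G$ is symmetric in the $Y_i$. Let $\mathcal J$ be a unit interval and let $\Psi\ge0$ be convex. By Jensen's inequality,
\begin{align*}
\mathbb E\Big[\Psi\Big(\frac{U_n(D)}n\Big);G\in\mathcal J\Big]&\le\mathbb E\Big[\Psi\Big(\frac{n-1}{m-1}\frac{U_m(D)}m\Big);G\in\mathcal J\Big]\\
&\le\frac{C_\epsilon}{\sqrt n}\,\mathbb E\Psi\Big(\frac{n-1}{m-1}\frac{U_m(D)}m\Big).
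\end{align*}
In the last step we conditioned on $Y_1,\ldots,Y_m$ and applied the Berry--Esseen theorem to the other $n-m$ terms of $G$. Taking $\Psi$ exponential and using Lemma \ref{Moments}, and then taking $\Psi$ quadratic, we get
\begin{align}
\mathbb E[e^{\lambda W};G\in\mathcal J]&\le Cn^{-1/2}&&(|\lambda-t|\le\eta/2),\label{localexp}\\
\mathbb E[(U_n(D)/n)^2;G\in\mathcal J]&\le C\|D\|_2^2\,n^{-1/2}&&(D\text{ centered}).\label{localsq}
\end{align}
Both bounds are uniform in $\mathcal J$.

\emph{Step 4: the case $t=0$.} The events $\{\pm(G+W)\ge0\}$ and $\{\pm G\ge0\}$ can differ only when $|W|\ge|G|$. Summing \eqref{localexp} with $\lambda=\pm\eta/2$ over unit intervals shows that dropping $W$ changes the expectation in \eqref{tilt} by $O(n^{-1/2})$. By the Berry--Esseen theorem, that expectation is therefore
\[
\mathcal M(|t_N|\sqrt n\,\|g\|_2)+O(n^{-1/2}).
\]
Now $\mathcal M(z)\asymp(1+z)^{-1}$ and $t_N\to0$, so the error is negligible. Since $\|g\|_2^2\to\Lambda''(0)$ and $\psi(t_N)\to1$, the result follows.

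\emph{Step 5: the case $t\ne0$.} Let $\xi$ be the isonormal Gaussian process on $L^2_0(\mu_t)$, and let $e_i$ be orthonormal eigenfunctions of $A_{\mu_t}$. Put
\[
W_\infty:=\frac12\sum_i\lambda_i(\xi(e_i)^2-1)-\frac{\bar x}2.
\]
Let $f_0$ be the density of $\xi(g_t)$ at $0$, and let $\mathbb E_0$ denote expectation given $\xi(g_t)=0$. We claim that, on each strip $[-L,L]\times\mathbb R$,
\begin{equation}\label{LLT}
\sqrt n\,\mathbb P((G,W)\in\cdot)\longrightarrow f_0\cdot\mathrm{Leb}\otimes\mathbb P_0(W_\infty\in\cdot)\quad\text{weakly}.
\end{equation}

We use the Fourier argument for nonlattice local limit theorems, as in \cite{Stone}. Fix $k$, and let $V_n$ be the marginal of $\sqrt n(L_n-\pi_n)$ on the primes $p\le k$. Let $V$ be its Gaussian limit, defined from $\xi$. Fix a vector $\zeta$. By Taylor expansion near $u=0$, and by the nonlattice property away from $0$, we have $|\mathbb Ee^{iuG+i\zeta\cdot V_n}|\le Ce^{-cnu^2}$ for $u$ in any bounded interval. Let $\chi$ be continuous and integrable, with compactly supported Fourier transform. Fourier inversion, the central limit theorem and dominated convergence give
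\[
\sqrt n\,\mathbb E[\chi(G)e^{i\zeta\cdot V_n}]\to f_0\,\mathbb E_0[e^{i\zeta\cdot V}]\int\chi.
\]
Apply this to $\chi(z)=\chi_0(z)e^{irz}$, with a fixed strictly positive $\chi_0$ and all real $r$. L\'evy's continuity theorem then gives \eqref{LLT} with $V_n$ and $V$ in place of $W$ and $W_\infty$.

Next, $U_n(\widetilde K_k)/n=\frac12F_k(V_n)-\frac12\mathbb E\widetilde K_k(Y_1,Y_1)+O(|V_n|/\sqrt n)$. Its limit is one half of the double Wiener integral of the centered kernel $K_k$ with respect to $\xi$. As $k\to\infty$, these limits converge to $W_\infty+\bar x/2$ in $L^2(\mathbb P_0)$, because the kernels converge in Hilbert--Schmidt norm. By \eqref{localsq} and \eqref{trunc}, the remainder $U_n(\widetilde K-\widetilde K_k)/n$ is negligible on the strip as $k\to\infty$. Finally, in \eqref{diag} we have $\mathbb E[1_{Y_1=\emptyset};|G|\le L]=o(n^{-1/2})$ by the Berry--Esseen theorem. This proves \eqref{LLT}.

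On the event in \eqref{tilt}, for any $\epsilon>0$,
\[
e^{-t_NG}\le e^{-|t_NG|}+e^{(1+\epsilon)t_NW-\epsilon|t_NG|}.
\]
Take $\epsilon$ small. By \eqref{localexp} and the Berry--Esseen theorem, the region $|G|>L$ contributes $O(e^{-cL}n^{-1/2})$. So \eqref{LLT} shows that $\sqrt n$ times the expectation in \eqref{tilt} tends to $f_0\,\mathbb E_0[e^{tW_\infty}]/|t|$.

To evaluate this limit, note that $\mathbb Ee^{tW_\infty}=\psi(t)$. Under the law tilted by $e^{tW_\infty}$, the process $\xi$ is Gaussian with covariance $(1-tA_{\mu_t})^{-1}$, so $\xi(g_t)$ has variance $\Lambda''(t)$. Computing its tilted density at $0$ gives
\[
f_0\,\mathbb E_0[e^{tW_\infty}]=\frac{\psi(t)}{\sqrt{2\pi\Lambda''(t)}}.
\]
Since $\psi$ is continuous and $\mathcal M(z)\sim1/(z\sqrt{2\pi})$ as $z\to\infty$, the theorem follows.
\end{proof}

\subsection{The Arithmetic Correction}

Put $R_N(t):=\sum_{j\le N}(\rho_t(j)-1)$. In this subsection $d$ is squarefree, $\omega(d)$ is its number of prime factors, and $m_d=\mu_t(d\subset\cdot)$. All estimates are uniform for $t$ in a compact set.

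\begin{lemma}\label{Discrepancy}
For $0<\epsilon<1$, both $R_N(t)$ and $R_N'(t)$ are $O(N^\epsilon)$. Uniformly in $d$,
\[
D_d:=\sum_{j\le N,\ d\mid j}\rho_t(j)-Nm_d=O\big(\min\{(N/d)^\epsilon,N/d\}\big).
\]
\end{lemma}

\begin{proof}
Let $\sigma$ be a signed measure with $|\sigma|\le C\nu$. If $\sum_{p\in a}1/p<\infty$, inclusion--exclusion gives
\begin{equation}\label{sieve}
K\sigma(a)=\sum_{d\subset a}(-1)^{\omega(d)}\sigma(d\subset\cdot),
\end{equation}
and the coefficients are at most $C/d$ in absolute value. A product $f$ of $r$ such functions therefore has the form $\sum_{d\subset a}c_d$, with $|c_d|\le C^r\prod_{p\mid d}((1+1/p)^r-1)$. By Mertens' theorem,
\[
\sum_d\frac{|c_d|}{d^{\epsilon}}\le C^r\prod_{p\le r}\Big(1+\frac1p\Big)^r\prod_{p>r}e^{2rp^{-1-\epsilon}}\le(C_\epsilon\log(r+2))^r.
\]
The fractional part of $z>0$ is at most $z^\epsilon$. Hence, for all $z>0$,
\[
\Big|\sum_{j\le z}f(j)-z\int f\,d\nu\Big|\le(C_\epsilon\log(r+2))^rz^\epsilon.
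\]
These bounds remain summable after we multiply by $|t|^r/r!$. So the error is $O(z^\epsilon)$ for functions of the form $e^{tK\sigma}$ and $e^{tK\sigma}K\sigma'$.

Now $\rho_t(a\cup d)=e^{tK\sigma(a)}/Z_t$, where $\sigma$ is the restriction of $\mu_t$ to sets disjoint from $d$. This function has $\nu$-mean $dm_d$. Taking $z=N/d$ gives $D_d=O((N/d)^\epsilon)$, and the bound $O(N/d)$ is trivial. Note that $R_N=D_1$. Finally, $\dot\rho_t=\rho_t(K\mu_t+tK\dot\mu_t-\dot Z_t/Z_t)$ has mean zero, and $|\dot\mu_t|\le C\nu$ by \eqref{ht}. This gives the bound on $R_N'$.
\end{proof}

The next lemma needs the prime number theorem. To first order in $t$, it corresponds to the classical relation between the error terms of $\sum\varphi(j)$ and $\sum\varphi(j)/j$ for Euler's function; see \cite{PC}.

\begin{lemma}\label{Expansion}
We have $\Lambda_N(t)=\Lambda(t)+R_N(t)/N+o(1/N)$. Uniformly for $x$ in a compact subset of $(0,1)$,
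\[
I_{1,N}(x)=I_1(x)-\frac{R_N(t(x))}N+o\Big(\frac1N\Big).
\]
\end{lemma}

\begin{proof}
For uniformity, we allow $t$ to vary with $N$ along a convergent sequence. Let $z:=1+R_N/N$ and $\tilde\mu:=\rho_t\nu_N/z$. Then
\begin{equation}\label{md}
\tilde\mu(d\subset\cdot)-m_d=\frac{D_d-m_dD_1}{N+D_1}.
\end{equation}
So the measures $\tilde\mu$ are admissible. By \eqref{sieve} and the divisor bound, $\Delta:=K\tilde\mu-K\mu_t$ is $O(N^{-1+\epsilon})$ on $\{1,\ldots,N\}$ for every $\epsilon>0$. Since $\Lambda(t)=\log Z_t-\frac t2F(\mu_t)$, expanding around $\tilde\mu$ gives, for $\pi\ll\nu_N$,
\begin{multline*}
\frac t2F(\pi)-H(\pi|\nu_N)=\Lambda(t)+\log z+\frac t2F(\tilde\mu-\mu_t)\\
+\Big[\frac t2F(\pi-\tilde\mu)-H(\pi|\tilde\mu)+t\int\Delta\,d(\pi-\tilde\mu)\Big].
\end{multline*}
The bracket vanishes at $\pi=\tilde\mu$. By Lemma \ref{Coercive} and Pinsker's inequality, it is at most $O(N^{-2+2\epsilon})$. It remains to show that $F(\tilde\mu-\mu_t)=o(1/N)$. By \eqref{md} and Lemma \ref{Discrepancy},
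\begin{align*}
F(\tilde\mu-\mu_t)&=\sum_d(-1)^{\omega(d)}(\tilde\mu(d\subset\cdot)-m_d)^2\\
&=\frac{\sum_d(-1)^{\omega(d)}D_d^2+O(N^{2\epsilon})}{(N+D_1)^2}.
\end{align*}

The terms with $d<N/L$ or $d>LN$ contribute $O(NL^{2\epsilon-1})$ to the last sum. For the other terms, write
\[
D_d=\sum_{j\le N/d}\rho_t(jd)-\frac Nd\int\rho_t(a\cup d)\,\nu(da).
\]
Take $k>L$, and replace $\rho_t$ here by $e^{tK_k\mu_t}/Z_t$. This changes $D_d$ by $O_L(1/k+\sum_{p\mid d,\,p>k}1/p)$, so it changes the sum by $O_L(N/k)$. After the replacement, fix $\lfloor N/d\rfloor$ and the class of $d$ modulo $\prod_{p\le k}p$. Then $D_d^2$ is a quadratic polynomial in $N/d$ with coefficients $O_L(1)$. The M\"obius function has mean value zero on every fixed arithmetic progression, by the prime number theorem for progressions. Partial summation shows that the modified sum is $o(N)$. Letting $N$, then $k$, and then $L$ tend to infinity, we get $\sum_d(-1)^{\omega(d)}D_d^2=o(N)$. This proves the first statement.

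For the second, evaluate $sx/2-\Lambda_N(s)$ at $s=t(x)$ to get the lower bound. At $s=t_N$, use $\Lambda''>0$ and $R_N'=O(N^\epsilon)$ to get
\[
I_{1,N}(x)\le I_1(x)-\frac{R_N(t(x))}N-c|t_N-t(x)|^2+CN^{\epsilon-1}|t_N-t(x)|+o\Big(\frac1N\Big).
\]
The two terms involving $t_N$ add up to at most $O(N^{2\epsilon-2})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainThm}]
For $\ell=1$, formula \eqref{main} follows from Theorem \ref{UniformThm} and Lemma \ref{Expansion}, since $n/N$ is bounded. It holds uniformly on compact subsets of $(0,1)\setminus\{x_1\}$.

Let $\ell\ge2$ and $N':=\lfloor N/\ell\rfloor$. The number $M$ of sample points divisible by $\ell$ is binomial with parameters $n$ and $N'/N$. Given $M=vn$, their quotients by $\ell$ are independent and uniform on $\{1,\ldots,N'\}$. Moreover $T_\ell=v^2T_1'$, where $T_1'$ is the density of coprime pairs among these quotients. We sum over the values of $M$.

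Suppose first that $v$ lies in a small neighborhood of $w$. By Theorem \ref{RateThm}(iii), the level $x/v^2$ is then bounded away from $x_1$, and lies on the side that matches the tail we consider. By Stirling's formula and the case $\ell=1$, this value of $M$ contributes
\begin{equation}\label{term}
\frac{1+o(1)}{\sqrt{2\pi nv(1-v)}}\,\frac{C_1(x/v^2)}{\sqrt{nv}}\exp\Big(-nJ(v)+\frac nN\mathcal R(v)\Big),
\end{equation}
uniformly in $v$, where
\[
\mathcal R(v):=\ell vR_{N'}(t(x/v^2))+\Big(N'-\frac N\ell\Big)\Big(\ell v-\frac{1-v}{1-1/\ell}\Big).
\]
The second term of $\mathcal R$ comes from expanding the binomial probability in $N'/N-1/\ell$. Directly from the definitions, $\mathcal R(w)=\sum_{j\le N}(\rho_{\ell,x}(j)-1)$. By Lemma \ref{Discrepancy}, $\frac nN|\mathcal R(v)-\mathcal R(w)|=O(n^\epsilon|v-w|)$. This is $o(1)$ when $|v-w|\le n^{-1/3}$, and it is $o(n(v-w)^2)$ otherwise. Laplace's method therefore evaluates the sum of the terms \eqref{term} as
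\[
\frac{(1+o(1))\,C_1(y)}{\sqrt{nw}\,\sqrt{w(1-w)J''(w)}}\exp\Big(-nI_\ell(x)+\frac nN\mathcal R(w)\Big).
\]
By \eqref{Jsecond} and \eqref{Cell}, this is the right side of \eqref{main}.

The other values of $M$ contribute exponentially less. Let $v_0=\sqrt{x/x_1}$. Consider first $v\ge v_0$ for the upper tail, or $v\le v_0$ for the lower tail. Bounding the conditional probability by $1$, we see that these values contribute at most $e^{-nJ(v_0)+o(n)}$, if there are any, and $J(v_0)>J(w)$. For the remaining $v$ with $x/v^2\le1-\epsilon$, Theorem \ref{UniformThm} gives the bound $e^{-nJ(v)+o(n)}$, and $J$ is strictly convex. The case $x/v^2>1-\epsilon$ remains only for the upper tail, where $v\ge\sqrt x$. It contributes at most $e^{-n\sqrt x\,I_1(1-\epsilon)+o(n)}$, which is negligible for small $\epsilon$. This proves \eqref{main}.

Finally, for every $\ell\ge1$ the sum in \eqref{main} equals $\ell wR_{N'}(t)+O(1)$, which is $O(N^\epsilon)$. Since $t\neq0$ and $K\mu_t>0$ almost everywhere, $Z_t\ne1$. Also $K\mu_t(j)\le e^{|t|}\prod_{p\mid j}(1-1/p)$. By the Chinese remainder theorem and the divergence of $\sum1/p$, there are arbitrarily long runs of consecutive integers on which this product is arbitrarily small. On such a run, $\rho_t(j)-1$ stays close to the nonzero number $1/Z_t-1$. Hence $R_N(t)$ is unbounded.
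\end{proof}

\begin{thebibliography}{99}

\bibitem{BR}
Bahadur, R. R. and R. Ranga Rao. (1960).
On deviations of the sample mean.
\textit{Ann. Math. Statist.} \textbf{31}, 1015--1027.

\bibitem{Bolthausen}
Bolthausen, E. (1986).
Laplace approximations for sums of independent random vectors.
\textit{Probab. Theory Related Fields}. \textbf{72}, 305--318.

\bibitem{PG}
de la Pe\~na, V. H. and E. Gin\'e.
\textit{Decoupling: From Dependence to Independence}, Springer, New York, 1999.

\bibitem{DE}
D\"oring, H. and P. Eichelsbacher. (2010).
Moderate deviations via cumulants.
\textit{arXiv:1012.5027}.

\bibitem{EL}
Eichelsbacher, P. and M. L\"owe. (1995).
A large deviation principle for $m$-variate von Mises-statistics and $U$-statistics.
\textit{J. Theoret. Probab.} \textbf{8}, 807--824.

\bibitem{FF}
Fern\'andez, J. L. and P. Fern\'andez. (2015).
Asymptotic normality and greatest common divisors.
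\textit{Int. J. Number Theory}. \textbf{11}, 89--126.

\bibitem{Guionnet}
Guionnet, A. (1999).
Stability of precise Laplace's method under approximations; applications.
\textit{ESAIM Probab. Statist.} \textbf{3}, 67--88.

\bibitem{Harris}
Harris, T. E. (1960).
A lower bound for the critical probability in a certain percolation process.
\textit{Proc. Cambridge Philos. Soc.} \textbf{56}, 13--20.

\bibitem{KL}
Kusuoka, S. and S. Liang. (2000).
Laplace approximations for sums of independent random vectors.
\textit{Probab. Theory Related Fields}. \textbf{116}, 221--238.

\bibitem{LW}
Liu, W. and L. Wu. (2018).
Large deviations for empirical measures of mean-field Gibbs measures.
\textit{arXiv:1804.02071}.

\bibitem{MZ}
Mehrdad, B. and L. Zhu. (2013, revised 2016).
Limit theorems for empirical density of greatest common divisors.
\textit{arXiv:1310.7260}.

\bibitem{Nikitin}
Nikitin, Ya. Yu. (2009).
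Large deviations of $U$-empirical Kolmogorov--Smirnov tests, and their efficiency.
\textit{arXiv:0906.0428}.

\bibitem{NP}
Nikitin, Ya. Yu. and E. V. Ponikarov. (1999).
Rough large deviation asymptotics of Chernoff type for von Mises functionals and $U$-statistics.
\textit{Proc. St. Petersburg Math. Soc.} \textbf{7}, 124--167.

\bibitem{PC}
Pillai, S. S. and S. D. Chowla. (1930).
On the error terms in some asymptotic formulae in the theory of numbers (I).
\textit{J. London Math. Soc.} \textbf{5}, 95--101.

\bibitem{Stone}
Stone, C. (1965).
A local limit theorem for nonlattice multi-dimensional distribution functions.
\textit{Ann. Math. Statist.} \textbf{36}, 546--551.

\end{thebibliography}
\end{document}
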